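\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\T}{\mathcal T}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\Sy}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Codef}{Codef}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\codef}{codef}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Universal sequences for infinite transformation monoids,\\ partial Brauer monoids and symmetric groups}
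\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of words is universal for a monoid if every sequence of elements of the monoid can be obtained from it by substituting for the letters. It has been an open question whether the full transformation monoids on any two infinite sets have the same universal sequences. We show that they do not: there is a sequence of words in two letters that is universal for the full transformation monoid on an infinite set $X$ if and only if $X$ is uncountable. The same construction works for partial Brauer monoids. For symmetric groups, Hyde, Jonu\v sas, Mitchell and P\'eresse proved that all sets of size greater than $2^{\aleph_0}$ have the same universal sequences. We show that this bound is best possible, even for finite systems: there is a system of eleven group words that is universal for the symmetric group on an infinite set $X$ if and only if $|X|>2^{\aleph_0}$.
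\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

In 1935, Sierpi\'nski \cite{Sierpinski} proved that countably many mappings of an infinite set $X$ to itself can always be generated by two such mappings, and Banach \cite{Banach} gave a shorter proof. Both arguments establish more than this, since the words that express the given mappings are fixed in advance. That is, there are words $w_1,w_2,\ldots$ in two letters such that the equations
\[
w_1=f_1,\qquad w_2=f_2,\qquad w_3=f_3,\qquad\ldots
\]
have a common solution in the full transformation monoid $\T_X$ for every choice of $f_1,f_2,\ldots\in\T_X$. Such a sequence of words is called \emph{universal} for $\T_X$. Galvin \cite{Galvin} found a universal sequence of group words in two letters for the symmetric group $\Sy_X$, and East found one for infinite partition monoids \cite{East2014} and partial Brauer monoids $\PB_X$ \cite{East}. Universal sequences over finite alphabets are a standard tool for bounding the Sierpi\'nski rank of a semigroup and for proving that it has the Bergman property; both applications are made to $\PB_X$ in \cite[Section 8]{East}.

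Each of the sequences just mentioned works for every infinite set $X$, and it is natural to ask whether the size of $X$ can ever matter. The study of universal words goes back to Isbell \cite{Isbell}, and was continued by McNulty \cite{McNulty} and Taylor \cite{Taylor}. For terms built from operations of \emph{several} variables, Taylor showed that universality can depend on $|X|$ in very complicated ways. For a single group word there is no such dependence: by work of Lyndon \cite{Lyndon} and of Dougherty and Mycielski \cite{DM}, a non-trivial word is universal for infinite $\Sy_X$ precisely when it is not a proper power.

The closest earlier work is that of Hyde, Jonu\v sas, Mitchell and P\'eresse \cite{HJMP}. For infinite sets with $|X|\leq|Y|$, they proved that every universal sequence for $\Sy_X$ is universal for $\Sy_Y$, and that the converse holds if $|X|>2^{\aleph_0}$. They also gave a condition on a sequence that makes it universal for $\T_X$ for every infinite $X$. They left open the question of whether $\T_X$ and $\T_Y$ always have the same universal sequences.

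In this article we answer that question in the negative, answer the corresponding question for partial Brauer monoids, and show that the bound $2^{\aleph_0}$ for symmetric groups cannot be lowered. Table \ref{tab:summary} lists the main results.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Result & Monoid & Words & Universal if and only if\\
\hline
Theorem \ref{thm:main} & $\T_X$ & a sequence, in two letters & $X$ is uncountable\\
Theorem \ref{thm:main} & $\PB_X$ & a sequence, in five letters & $X$ is uncountable\\
\hline
Theorem \ref{thm:S1} & $\Sy_X$ & a sequence, in two letters & $X$ is uncountable\\
Theorem \ref{thm:S2} & $\Sy_X$ & eleven words, in two letters & $|X|>2^{\aleph_0}$\\
\hline
\end{tabular}
\end{center}
\caption{The main results. Here $X$ is infinite, and group words are used for $\Sy_X$.}
\label{tab:summary}
\end{table}

The difficulty in all cases is that the equations must impose a real constraint for one choice of right-hand sides on a small set, yet be solvable for \emph{every} choice on a large set. For monoids we achieve this by playing left units against right units. Section \ref{sect:monoids} introduces the words and explains the idea, and Section \ref{sect:TPB} collects what we need about $\T_X$ and $\PB_X$. We solve the equations over uncountable sets in Section \ref{sect:unc}, and show in Section \ref{sect:count} that they can fail over countable sets. Sections \ref{sect:S1} and \ref{sect:S2} concern symmetric groups. The questions that remain open are recorded in Remark \ref{rem:open}.

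We write $\N=\{0,1,2,\ldots\}$. Mappings act on the right. In a group, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. The size of a partial bijection is the size of its domain. We twice use the following observation.
\begin{equation}\label{eq:third}
\parbox{0.85\textwidth}{If $\phi$ is a partial bijection without fixed points, then some $T\sub\dom\phi$ satisfies $T\cap T\phi=\varnothing$ and $3|T|\geq|{\dom\phi}|$.}
\end{equation}
Indeed, if $T$ is maximal subject to the first condition, then $\dom\phi\sub T\cup T\phi\cup T\phi^{-1}$.

\section{Monoids and systems of words}\label{sect:monoids}

In this section we define the system of words that will be used for both $\T_X$ and $\PB_X$.

A \emph{system} is a finite or countably infinite family $(w_i)_{i\in I}$ of words over a countable alphabet. It is \emph{universal} for a monoid $M$ if, for every family $(f_i)_{i\in I}$ in $M$, the letters can be given values in $M$ so that $w_i=f_i$ for all $i$. For groups we allow inverses of letters in the words. Once the letters have been given values, we use the same symbol for a word and for its value. The first lemma shows that infinite alphabets cost nothing.

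\begin{lemma}\label{lem:sub}
Let $z_1,z_2,\ldots$ be a universal sequence for $M$, and let $(w_i)$ be a system in letters $y_1,y_2,\ldots$. Then the system obtained from $(w_i)$ by replacing each $y_j$ with $z_j$ is universal for $M$ if and only if $(w_i)$ is.
\end{lemma}

\begin{proof}
As the letters of the words $z_j$ range over $M$, the values of $(z_1,z_2,\ldots)$ range over all sequences in~$M$.
\end{proof}

Now take distinct letters $a,b,p,q,r,s,t_1,t_2,\ldots$, and form the auxiliary words
\[
c=abq \qquad\text{and}\qquad g=bap\,c\,r.
\]
We denote by $\mathcal W$ the system consisting of the words
\begin{equation}\label{eq:W}
u=qab,\qquad v=bapr,\qquad w_k=s\,g^k\,t_k\quad(k\geq1).
\end{equation}
Thus $c$ is a cyclic shift of $u$, and $g$ is the result of inserting $c$ into $v$.

As in \cite{East}, an element $x$ of a monoid is a \emph{right unit} if $xy=1$ for some $y$, and a \emph{left unit} if $yx=1$ for some $y$.

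\begin{lemma}\label{lem:reduce}
The system $\mathcal W$ is universal for a monoid $M$ if and only if, for all $f,h\in M$, there exist $a,b,p,q,r,s\in M$ such that $u=f$, $v=h$, and $sg^k$ is a right unit for every $k\geq1$.
\end{lemma}

\begin{proof}
If $w_k=1$, then $sg^k$ is a right unit. Conversely, if $sg^ky=1$ and $f_k\in M$, then $t_k=yf_k$ solves $w_k=f_k$, and the letter $t_k$ occurs in no other word.
\end{proof}

\begin{rem}\label{rem:idea}
We would like to impose conditions on the powers of a prescribed element $h=v$. This cannot be done directly: in a universal system for $\T_X$ no word is a factor of another, since the factor could be set equal to a constant and the longer word to the identity. The word $g$ serves as a substitute for $v$. Suppose $u=1$ and $v$ is a right unit. Then $b$ is both a left and a right unit, so it is a unit. It follows that $a$ is a right unit, and then that $ab$ is a unit. Hence $c=1$ and $g=v$. We will see that $g$ still has to be close to $v$ when $v$ is close to being a right unit, but that $c$ can be used to replace $g$ by something harmless when $v$ is far from being one.
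\end{rem}

\section{Transformations and Brauer graphs}\label{sect:TPB}

Here we set up a common language for $\T_X$ and $\PB_X$, and prove three lemmas. In this section and the next, $X$ is an infinite set, $\ka=|X|$, and $M_X$ stands for either of the two monoids.

Let $X'=\{x':x\in X\}$ be a disjoint copy of $X$. The elements of $\PB_X$ are the graphs on $X\cup X'$ in which all degrees are at most $1$. An edge is a \emph{transversal} $\{x,y'\}$, an \emph{upper hook} $\{x,y\}$ or a \emph{lower hook} $\{x',y'\}$. Isolated vertices are \emph{upper} or \emph{lower singletons}, and hooks and singletons together are \emph{non-transversals}. To multiply, we stack the factors, identifying the lower row of each with the upper row of the next. Two vertices of the outer rows are joined in the product if a path connects them in the resulting \emph{product graph}. In particular, $\alpha\beta$ retains the upper non-transversals of $\alpha$ and the lower non-transversals of $\beta$. We write $\alpha^*$ for the graph obtained from $\alpha$ by exchanging its two rows.

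For $\alpha\in\PB_X$, let $\Def(\alpha)$ and $\Codef(\alpha)$ be the sets of those $x\in X$ for which $x$, respectively $x'$, lies in no transversal. For $\alpha\in\T_X$, it suits our purposes to let $\Def(\alpha)$ be the union of the kernel classes of $\alpha$ of size at least $2$, and to let $\Codef(\alpha)=X\sm X\alpha$. In both cases we write $\defect(\alpha)$ and $\codef(\alpha)$ for the sizes of these sets. By \cite[Lemmas 3.8 and 3.11]{East}, all $\alpha,\beta\in\PB_X$ satisfy
\begin{equation}\label{eq:def}
\begin{gathered}
\defect(\alpha)\leq\defect(\alpha\beta)\leq\defect(\alpha)+\defect(\beta),\qquad \codef(\beta)\leq\codef(\alpha\beta),\\
\codef(\alpha)=0\ \Rightarrow\ \defect(\alpha\beta)=\defect(\alpha)+\defect(\beta).
\end{gathered}
\end{equation}

Let $\phi$ be a partial bijection of $X$. We say that $\alpha\in M_X$ \emph{contains} $\phi$ if, for every $x\in\dom\phi$, we have $x\alpha=x\phi$ (in $\T_X$), or $\{x,(x\phi)'\}$ is a transversal of $\alpha$ (in $\PB_X$). We say that $\alpha$ \emph{fixes} $x$ if it contains the map $x\mapsto x$. The following facts are immediate, and will be used without comment.
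\begin{itemize}
\item If $\alpha$ contains $\phi$ and $\beta$ contains $\psi$, then $\alpha\beta$ contains $\phi\psi$.
\item Every partial bijection is contained in some element, and only $1$ contains the identity map of $X$. So an element containing an injection $X\to X$ is a right unit.
\item Every $\alpha$ contains a partial bijection with domain $X\sm\Def(\alpha)$, and one with image $X\sm\Codef(\alpha)$.
\end{itemize}

The first lemma is a version of the familiar shifting argument; compare \cite[Lemma 8.1]{East}.

\begin{lemma}\label{lem:five}
The sequence $x_1x_2^jx_3x_4^jx_5$ $(j\geq1)$ is universal for $M_X$.
\end{lemma}

\begin{proof}
Let $f_1,f_2,\ldots\in M_X$. Partition $X$ into sets $X_j$ $(j\in\Z)$, with bijections $\si_j:X\to X_j$. Let $x_2$ be the permutation that acts on each $X_j$ as $\si_j^{-1}\si_{j+1}$, and let $x_4$ be its inverse. Let $x_3$ consist of a copy of $f_j$ on $X_j$ for each $j\geq1$, transported by $\si_j$, and of the identity elsewhere. Then $x_2^jx_3x_4^j$ has a copy of $f_j$ on $X_0$. Take $x_1$ and $x_5$ containing $\si_0$ and $\si_0^{-1}$, respectively, with no further edges in the case of $\PB_X$.
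\end{proof}

The next lemma is a relative of \cite[Lemma 4.3]{East}. It says that every element can be factorised with the two factors largely prescribed.

\begin{lemma}\label{lem:route}
Let $S$ and $R$ be disjoint subsets of $X$ with $|X\sm(S\cup R)|=\ka$, and let $\si:X\to S$ and $\rho:R\to X$ be bijections. Then every $f\in M_X$ is a product $pr$, where $p$ contains $\si$ and $r$ contains $\rho$.
\end{lemma}

\begin{proof}
In $\T_X$, take $p=\si$, and let $r$ act as $\si^{-1}f$ on $S$ and as $\rho$ on $R$.

In $\PB_X$, give $p$ and $r$ the transversals determined by $\si$ and $\rho$. Choose distinct points $m_e\in X\sm(S\cup R)$, one for each transversal $e$ of $f$, and add the following edges.
\begin{itemize}
\item For each upper hook $\{x,y\}$ of $f$, give $r$ the upper hook $\{x\si,y\si\}$.
\item For each lower hook $\{x',y'\}$ of $f$, give $p$ the lower hook $\{(x\rho^{-1})',(y\rho^{-1})'\}$.
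\item For each transversal $e=\{x,y'\}$ of $f$, give $r$ the upper hook $\{x\si,m_e\}$, and give $p$ the lower hook $\{m_e',(y\rho^{-1})'\}$.
\end{itemize}
No vertex is used twice. Each edge of $f$ corresponds to a path in the product graph, and the path starting at a singleton of $f$ stops in the middle row. So $pr=f$.
\end{proof}

Call $c\in M_X$ \emph{flexible} if, for every $f\in M_X$, there exist $p,r\in M_X$ with $pr=f$ and $pcr=1$.

\begin{lemma}\label{lem:flex}
Suppose $c\in M_X$ contains a partial bijection $\phi$ of size $\ka$.
\begin{itemize}
\item[\emph{(i)}] If $\phi$ has no fixed points, then $c$ is flexible.
\item[\emph{(ii)}] Either $c$ is flexible, or $c$ fixes $\ka$ points.
\item[\emph{(iii)}] If $M_X=\PB_X$ and $c$ has $\ka$ lower hooks, then $c$ is flexible.
\end{itemize}
\end{lemma}

\begin{proof}
(i). By \eqref{eq:third}, there is a set $S\sub\dom\phi$ of size $\ka$ disjoint from $R=S\phi$. Discarding half of $S$, we may assume $|X\sm(S\cup R)|=\ka$. Choose a bijection $\si:X\to S$, and apply Lemma \ref{lem:route} with $\rho=(\si\phi)^{-1}$. Then $pr=f$, and $pcr$ contains the identity map $\si\phi\rho$.

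\medskip\noindent(ii). If $\phi$ does not fix $\ka$ points, then (i) applies to its restriction to the points it moves.

\medskip\noindent(iii). By (ii), we may assume there is a bijection $\si$ from $X$ onto a set of points fixed by $c$. Choose distinct lower hooks $\{y_x',z_x'\}$ of $c$, for $x\in X$; none of the points $y_x,z_x$ lies in $X\si$. Let $r$ have edges $\{x\si,y_x\}$ and $\{z_x,x'\}$, for $x\in X$. Let $p$ have the transversals $\{x,(x\si)'\}$, together with the lower hooks obtained from the edges of $f$ by renaming each vertex $x$ as $y_x'$, and each vertex $x'$ as $z_x'$.

In the product graph of $pr$, the outer vertices $x$ and $x'$ lead to $y_x$ and $z_x$, where they meet this copy of $f$. So $pr=f$. In the product graph of $pcr$, the path from $x$ descends through $p$ and $c$ to $x\si$, follows a hook of $r$ to $y_x$ and a hook of $c$ to $z_x$, and ends at $x'$. So $pcr=1$.
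\end{proof}

\section{Uncountable sets}\label{sect:unc}

The aim of this section is to show that $\mathcal W$ is universal for $M_X$ when $X$ is uncountable. Fix $f,h\in M_X$. By a \emph{solution} we mean a choice of $a,b,p,q,r\in M_X$ for which $u=f$ and $v=h$. We find a convenient solution in each of three cases.

\begin{lemma}\label{lem:case1}
If $\codef(f)=\ka$, then there is a solution with $g=1$.
\end{lemma}

\begin{proof}
We first write $f=f_0b$, where $b$ contains a bijection $\beta:X\to R$ with $|X\sm R|=\ka$. In $\T_X$, choose $R\supseteq Xf$ with $|R|=|X\sm R|=\ka$, and take $b=\beta$ and $f_0=f\beta^{-1}$. In $\PB_X$, choose $\ka$ lower non-transversals of $f$ whose union is $(X\sm R)'$ for some set $R$ of size $\ka$. Let $b$ consist of these and the transversals determined by $\beta$, and take $f_0=fb^*$.

Choose $S\sub X\sm R$ with $|S|=|X\sm(S\cup R)|=\ka$, and a bijection $\si:X\to S$. By Lemma \ref{lem:route}, $f_0=qa$, where $q$ contains $\si$ and $a$ contains $\beta^{-1}$. Then $u=qab=f$ and $ba=1$. Also, $c=abq$ contains the restriction of $\si$ to $R$, which has no fixed points. By Lemma \ref{lem:flex}(i), we may choose $p,r$ with $pr=h$ and $pcr=1$. Then $v=h$ and $g=1$.
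\end{proof}

\begin{lemma}\label{lem:case2}
If $\codef(f)<\ka$ and $\defect(h)=\ka$, then there is a solution in which $g$ fixes $\ka$ points.
\end{lemma}

\begin{proof}
We take $b=1$. It is enough to find $a,q,h_0\in M_X$ such that
\[
h=ah_0,\qquad qa=f,\qquad a\text{ fixes $\ka$ points},\qquad c=aq\text{ is flexible}.
\]
For then we choose $p,r$ with $pr=h_0$ and $pcr=1$, and obtain $u=f$, $v=h$ and $g=a$.

\medskip\noindent{\bf Case 1:} $M_X=\T_X$. Choose $\ka$ pairwise disjoint two-element sets $P_i$ $(i\in I)$, each contained in a kernel class of $h$, such that the complement $K$ of their union has size $\ka$. Let $a$ be a surjection that fixes $\ka$ points of $K$, and whose non-trivial kernel classes are precisely the $P_i$. Then $h=ah_0$ for some $h_0$.

To have $qa=f$, we must choose $xq\in(xf)a^{-1}$ for each $x\in X$. Since $\codef(f)<\ka$, the set $J=\{i\in I:P_ia\sub Xf\}$ has size $\ka$. For $i\in J$, choose $x_i$ with $\{x_if\}=P_ia$, and $e_i$ with $e_ia=x_i$. The $x_i$ are distinct, so we may arrange that $x_iq\in P_i\sm\{e_i\}$ for all $i\in J$. Then $c$ contains the partial bijection $e_i\mapsto x_iq$ $(i\in J)$, and is flexible by Lemma \ref{lem:flex}(i).

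\medskip\noindent{\bf Case 2:} $M_X=\PB_X$. Choose $\ka$ upper non-transversals of $h$ whose union has complement $K$ of size $\ka$, and a bijection $\alpha:K\to X$ that fixes $\ka$ points. Let $a$ consist of these non-transversals and the transversals determined by $\alpha$. Then $h=ah_0$ for $h_0=a^*h$.

Let $d$ consist of the transversals determined by $\alpha^{-1}$, together with $\ka$ lower hooks on $(X\sm K)'$. Then $da=1$, so $q=fd$ satisfies $qa=f$. Since $\codef(f)<\ka$, the element $f$ contains a partial bijection $\phi$ of size $\ka$. So $c=afd$ contains $\alpha\phi\alpha^{-1}$, which has size $\ka$, and it retains the lower hooks of $d$. By Lemma~\ref{lem:flex}(iii), $c$ is flexible.
\end{proof}

\begin{lemma}\label{lem:case3}
If $\codef(f)<\ka$, then there is a solution with $g=1$ or $g=h$.
\end{lemma}

\begin{proof}
Take $a=b=1$ and $q=f$, so that $u=c=f$. If $c$ is flexible, then there is a solution with $g=1$. Otherwise, by Lemma \ref{lem:flex}(ii), there is an injection $\si$ from $X$ into the set of points fixed by $c$. Take $p$ containing $\si$, and $\bar p$ containing $\si^{-1}$, and put $r=\bar ph$. Since $p\bar p=pc\bar p=1$, we have $v=g=h$.
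\end{proof}

The size of $X$ has played no part so far. It enters in the last step.

\begin{lemma}\label{lem:unc}
If $X$ is uncountable, then $\mathcal W$ is universal for $M_X$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:case1}--\ref{lem:case3}, for any $f,h$ there is a solution in which either $g$ fixes $\ka$ points, or $\defect(g)<\ka$. We claim that $g$ contains a partial bijection $\gamma$ for which the set $S=\bigcap_{k\geq1}\dom\gamma^k$ has size $\ka$. This is clear in the first case. In the second, take $\gamma$ with domain $X\sm\Def(g)$. Then
\[
X\sm S=\bigcup_{k\geq0}\Def(g)\gamma^{-k}
\]
has size at most $\defect(g)\cdot\aleph_0$, which is less than $\ka$. This proves the claim.

Let $s$ contain a bijection $\si:X\to S$. Then $sg^k$ contains the injection $\si\gamma^k:X\to X$, and so is a right unit, for every $k$. Now apply Lemma \ref{lem:reduce}.
\end{proof}

\section{Countable sets}\label{sect:count}

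We now take $X=\N$, and exhibit right-hand sides for which the equations have no solution. Let $h\in M_\N$ contain the map $x\mapsto x-1$ $(x\geq1)$. In $\T_\N$ we complete the definition by $0h=0$, and in $\PB_\N$ the vertex $0$ is an upper singleton. Although $h$ is not a right unit, the argument of Remark \ref{rem:idea} survives with finitely many errors.

\begin{lemma}\label{lem:near}
If $u=1$ and $v=h$ in $M_\N$, then there exists $N\geq1$ such that $g$ contains the map $x\mapsto x-1$ $(x>N)$.
\end{lemma}

\begin{proof}
Put $d=ab$ and $e=bap$, so that
\[
qd=1,\qquad c=dq,\qquad er=h,\qquad g=ecr.
\]

\noindent{\bf Case 1:} $M_\N=\T_\N$. The kernels of $b$, $ba$ and $e$ are contained in that of $h$, whose only non-trivial class is $\{0,1\}$. Since $qab=1$, the map $b$ is surjective, and so $\Def(a)\sub\{0b,1b\}$. Hence $\Def(d)$ is finite. For every $x$ we have $(xc)d=xd$, so $c$ fixes every point outside $\Def(d)$. As $e$ is finite-to-one, $c$ fixes $xe$ for all but finitely many $x$, and for these $x$ we have $xg=xh$.

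\medskip\noindent{\bf Case 2:} $M_\N=\PB_\N$. By \eqref{eq:def}, we have $\codef(b)=\codef(d)=0$, and so
\[
\defect(d)\leq\defect(a)+\defect(b)=\defect(ba)\leq\defect(h)=1.
\]
In the product graph of $qd=1$, the path from $y$ to $y'$ begins with a transversal of $q$. For all but at most one $y$, this transversal ends outside $\Def(d)$, and the path is then completed by a transversal of $d$. So all but at most one of the transversals of $d$ occur reversed in $q$. It follows that $c=dq$ fixes all but finitely many points.

In the product graph of $er=h$, the paths from $x$ to $(x-1)'$, for $x\geq1$, are pairwise disjoint. So all but finitely many of them meet the middle row only in points fixed by $c$. Each such path gives a path with the same endpoints in the product graph of $ecr=g$.
\end{proof}

\begin{lemma}\label{lem:sink}
Suppose $g\in M_\N$ contains the map $x\mapsto x-1$ $(x>N)$, where $N\geq1$, and let $s\in M_\N$. Then $sg^k$ is not a right unit for some $k\geq1$.
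\end{lemma}

\begin{proof}
We may assume that $s$ is a right unit. It then contains an injection $\si:\N\to\N$.

\medskip\noindent{\bf Case 1:} $M_\N=\T_\N$. Choose $K\geq N$ such that $xg\leq K$ for all $x\leq N$. Then $g$ maps $\{0,\ldots,K\}$ into itself, and every point is taken into this set by some power of $g$. So any $K+2$ points of $\N\si$ are taken into it by $g^k$ for large $k$, and $sg^k$ is not injective.

\medskip\noindent{\bf Case 2:} $M_\N=\PB_\N$. The element $g^k$ contains the map $x\mapsto x-k$ $(x\geq N+k)$, and this uses every lower vertex $y'$ with $y\geq N$. So at most $N$ transversals of $g^k$ begin in the set $L_k=\{0,\ldots,N+k-1\}$.

Suppose $g^k$ had an upper hook $\{x,x+m\}$ with $x\geq N$ and $m\geq1$. Then $\{x,x+m\}$ would be an upper hook of $g^kg^m$, and $\{x+m,x+2m\}$ would be an upper hook of $g^mg^k$, which is impossible. So every upper hook of $g^k$ has an endpoint less than $N$, and there are at most $N$ such hooks.

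Thus all but at most $3N$ points of $L_k$ are upper singletons of $g^k$. Choose $k$ so that $L_k$ contains more than $3N$ points of $\N\si$. Then some $x\si$ is an upper singleton of $g^k$, so $x$ is an upper singleton of $sg^k$. Hence $sg^k$ is not a right unit.
\end{proof}

Putting the last two sections together gives our result on monoids.

\begin{thm}\label{thm:main}
\begin{itemize}
\item[\emph{(i)}] There is a sequence of words in two letters that, for infinite $X$, is universal for $\T_X$ if and only if $X$ is uncountable.
\item[\emph{(ii)}] There is a sequence of words in five letters that, for infinite $X$, is universal for $\PB_X$ if and only if $X$ is uncountable.
\end{itemize}
\end{thm}

\begin{proof}
The system $\mathcal W$ is universal for $M_X$ when $X$ is uncountable, by Lemma \ref{lem:unc}. It is not universal for $M_\N$, by Lemmas \ref{lem:reduce}, \ref{lem:near} and \ref{lem:sink}. It remains to reduce the alphabet, using Lemma \ref{lem:sub}. For (i), we substitute Sierpi\'nski's sequence of words in two letters \cite{Sierpinski}, which is universal for $\T_X$ for every infinite $X$. For (ii), we substitute the sequence of Lemma \ref{lem:five}.
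\end{proof}

\begin{rem}\label{rem:up}
For Brauer graphs, the implication in the other direction does hold. The union of countably many elements of $\PB_Y$, with each $y$ identified with $y'$, has countable connected components. If $\aleph_0\leq|X|\leq|Y|$, then these components can be grouped into sets of size $|X|$, and a system of equations can be solved on each set separately. So every universal system for $\PB_X$ is universal for $\PB_Y$. By Theorem \ref{thm:main}, $\PB_\N$ has strictly fewer universal sequences than $\PB_Y$ for any uncountable $Y$.
\end{rem}

\section{Symmetric groups}\label{sect:S1}

In this short section we prove the analogue of Theorem \ref{thm:main} for $\Sy_X$. We need two known results. Part (i) below is due to Galvin \cite{Galvin}. Part (ii) is from \cite{HJMP}, and can be proved in the manner of Remark \ref{rem:up}.

\begin{thm}\label{thm:known}
\begin{itemize}
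\item[\emph{(i)}] There is a sequence of group words in two letters that is universal for $\Sy_X$ for every infinite $X$.
\item[\emph{(ii)}] If $\aleph_0\leq|X|\leq|Y|$, then every universal system for $\Sy_X$ is universal for $\Sy_Y$. \qed
\end{itemize}
\end{thm}

\begin{thm}\label{thm:S1}
There is a sequence of group words in two letters that, for infinite $X$, is universal for $\Sy_X$ if and only if $X$ is uncountable.
\end{thm}

\begin{proof}
By Lemma \ref{lem:sub} and Theorem \ref{thm:known}(i), it is enough to find such a sequence in four letters $a,b,c,g$. Enumerate $\Z^3$ as $(i_n,j_n,k_n)$, for $n\geq1$, and put
\[
A_n=ag^{i_n},\qquad B_n=bg^{j_n},\qquad C_n=cg^{k_n},\qquad P_n=A_n^{-n}B_nA_n^n.
\]
The sequence is given by $w_0=g$ and $w_n=P_nC_nP_n^{-1}C_n^{-1}$ for $n\geq1$.

First let $X=\Z$, and let every right-hand side be the shift $x\mapsto x+1$. Then $g$ is the shift. Whatever the values of $a,b,c$, there exists $n$ such that $A_n$, $B_n$ and $C_n$ all fix $0$. Then $w_n$ fixes $0$, so there is no solution.

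Now let $X$ be uncountable, let $f_0,f_1,\ldots\in\Sy_X$, and put $g=f_0$. The group generated by the $f_n$ has countable orbits, and hence has $|X|$ orbits. So we may partition $X$ into invariant sets $X_\gamma$ of size $|X|$, indexed by the elements $\gamma$ of the free group $F$ on $\{\alpha,\beta\}$. Choose $a,b\in\Sy_X$ with $X_\gamma a=X_{\gamma\alpha}$ and $X_\gamma b=X_{\gamma\beta}$ for all $\gamma$. Then $X_\gamma P_n=X_{\gamma\pi_n}$, where $\pi_n=\alpha^{-n}\beta\alpha^n$.

We look for a permutation $c$ that preserves each $X_\gamma$, and write $c_\gamma$ for its restriction to $X_\gamma$. The equation $w_n=f_n$ says that
\[
P_n\,cg^{k_n}\,P_n^{-1}=f_n\,cg^{k_n}.
\]
On $X_\gamma$, the left side involves only the unknown $c_{\gamma\pi_n}$ and the right side only $c_\gamma$. Either of these may be chosen freely, and the equation then determines the other. Since $\pi_1,\pi_2,\ldots$ freely generate a subgroup of $F$, the graph on $F$ with edges $\{\gamma,\gamma\pi_n\}$ is a forest. Choose $c_\gamma$ arbitrarily at one vertex of each tree, and work outwards.
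\end{proof}

\section{Finite systems and the continuum}\label{sect:S2}

Finally, we construct a finite system that is universal for infinite $\Sy_X$ precisely when $|X|>2^{\aleph_0}$. For $d\in\Sy_X$, we write $\Supp(d)$ for the set of points moved by $d$, and $\supp(d)$ for its size. Part (i) of the next result is due to Ore \cite{Ore}. Part (ii) is due to Bertram \cite{Bertram} for countable $X$, and to Droste and G\"obel \cite{DG} in general.

\begin{thm}\label{thm:conj}
Let $X$ be infinite.
\begin{itemize}
\item[\emph{(i)}] Every element of $\Sy_X$ is a commutator.
\item[\emph{(ii)}] If $d,e\in\Sy_X$, with $\supp(d)$ infinite and $\supp(e)\leq\supp(d)$, then $e$ is a product of four conjugates of $d$. \qed
\end{itemize}
\end{thm}

We also need a crude counterpart of (ii) for finite supports.

\begin{lemma}\label{lem:absorb}
Let $X$ be infinite, and let $d,e\in\Sy_X$ satisfy $\supp(e)\leq152\supp(d)$. If $\supp(d)$ is finite, assume also that $e$ is even. Then $e$ is a product of $500$ elements of the form $(d^{-1})^yd^z$, with $y,z\in\Sy_X$.
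\end{lemma}

\begin{proof}
The identity has the stated form, so it suffices to use at most $500$ factors. If $\supp(d)$ is infinite, we apply Theorem \ref{thm:conj}(ii), noting that $d$ is conjugate to $d^{-1}$. So assume $\supp(d)$ is finite and non-zero. By \eqref{eq:third}, there is a set $T\sub\Supp(d)$ disjoint from $Td$, of size $m\geq\frac13\supp(d)$.

Given $T_0\sub T$, choose distinct points $o_x\notin\Supp(d)$ for $x\in T_0$, and let $y$ be the product of the transpositions $(x,o_x)$. Then $(d^{-1})^yd=yy^d$ is a product of $|T_0|$ disjoint $3$-cycles. Conjugating, we see that every product of at most $m$ disjoint $3$-cycles has the stated form.

Write $e$ as a product of two permutations of order at most $2$, both supported in $\Supp(e)$. If they are odd, multiply both by the same transposition, disjoint from $\Supp(e)$. Each is now a product of at most $\frac14(456m+2)$, and hence at most $114m$, disjoint double transpositions. A double transposition is a product of two $3$-cycles on the same four points. So $e$ is a product of four permutations, each consisting of at most $114m$ disjoint $3$-cycles, and $456$ factors suffice.
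\end{proof}

Take distinct letters $s$, $x_1,\ldots,x_8$, $o_1,\ldots,o_4$, $y_{nij}$ and $z_{nij}$, where $n\in\{1,2\}$, $1\leq i\leq500$ and $1\leq j\leq8$. The system $\mathcal V$ consists of the eleven words
\begin{equation}\label{eq:V}
\begin{gathered}
u_j=[s,x_j]\quad(1\leq j\leq8),\qquad w=s^{o_1}s^{o_2}s^{o_3}s^{o_4},\\
v_1=[x_1,x_2][x_3,x_4]\,\Gamma_1,\qquad v_2=[x_5,x_6][x_7,x_8]\,\Gamma_2,
\end{gathered}
\end{equation}
where
\[
\Gamma_n=\prod_{j=1}^8\prod_{i=1}^{500}(u_j^{-1})^{y_{nij}}u_j^{z_{nij}}.
\]
If all the $u_j$ are trivial, then $\Gamma_1$ and $\Gamma_2$ are trivial, and $s$ commutes with $v_1$ and $v_2$. If not, then $\Gamma_1$ and $\Gamma_2$ can correct errors in proportion to the supports of the $u_j$. Indeed, by Lemma \ref{lem:absorb}, once $s$ and the $x_j$ have been chosen,
\begin{equation}\label{eq:Gamma}
\parbox{0.85\textwidth}{each $\Gamma_n$ can independently be given any value $e$ with $\supp(e)\leq152\max_j\supp(u_j)$, provided $e$ is even if this maximum is finite.}
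\end{equation}

\begin{lemma}\label{lem:small}
If $\aleph_0\leq|X|\leq2^{\aleph_0}$, then $\mathcal V$ is not universal for $\Sy_X$.
\end{lemma}

\begin{proof}
There is a countable family of subsets of $X$ that separates points. By splitting each member in two along a fixed partition of $X$ into two infinite sets, we may assume that all members have infinite complement. Each member is then the fixed point set of some permutation, and only the identity commutes with all of these permutations. By Theorem \ref{thm:known}(i), they lie in a subgroup generated by two permutations $f_1,f_2$.

If $u_1=\cdots=u_8=1$, $v_1=f_1$ and $v_2=f_2$, then $s$ commutes with $f_1$ and $f_2$. So $s=1$, and $w$ cannot take any value other than $1$.
\end{proof}

The next proof uses the fact that, beyond the continuum, some type of orbit has to occur many times. This fact also accounts for the bound in \cite{HJMP}.

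\begin{lemma}\label{lem:large}
If $|X|>2^{\aleph_0}$, then $\mathcal V$ is universal for $\Sy_X$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:known}(ii), we may assume that $\ka=|X|$ is the successor of $2^{\aleph_0}$. Let the right-hand sides for $u_j$, $v_n$ and $w$ be $d_j$, $f_n$ and $f_0$. The group $G$ they generate has $\ka$ orbits, all countable. Put
\[
D=\bigcup_{j=1}^8\Supp(d_j) \qquad\text{and}\qquad \lambda=|D|.
\]
We will choose $s$ with $\supp(s)=\ka$, so that $w=f_0$ can be solved for $o_1,\ldots,o_4$ by Theorem \ref{thm:conj}(ii). This leaves the equations $u_j=d_j$, which say that $s^{x_j}=sd_j$, and the equations $v_n=f_n$.

\medskip\noindent{\bf Case 1:} $\lambda=\ka$. Partition $X$ into $G$-invariant sets $X_i$ $(i\in\Z)$ of size $\ka$, and choose $s$ with $X_is=X_{i+1}$ for all $i$. Then $s$ and each $sd_j$ consist of $\ka$ infinite cycles and no others. So there exist $x_j$ with $s^{x_j}=sd_j$. Some $d_j$ has support of size $\ka$, so by \eqref{eq:Gamma} we can give $\Gamma_1$ and $\Gamma_2$ whatever values are required for $v_1=f_1$ and $v_2=f_2$.

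\medskip\noindent{\bf Case 2:} $\lambda<\ka$. There are at most $2^{\aleph_0}$ isomorphism types of countable $G$-sets, so some type occurs $\ka$ times among the orbits. Every $d_j$ acts trivially on the orbits of this type, since $\lambda<\ka$. Let $T$ be the $G$-set formed by $\aleph_0$ such orbits. We may partition $X$ into $G$-invariant sets
\[
X=Z_0\sqcup Z_1\sqcup H_1\sqcup H_2\sqcup H_3\sqcup H_4,
\]
where $Z_0$ is a copy of $T$, the set $Z_1$ is infinite and contains $D$, and each $H_i$ is a copy of $T\times\Omega$. Here $|\Omega|=\ka$, and $G$ acts on the first coordinate. Choose a permutation of $\Omega$ with $\ka$ cycles of every length, including $1$ and $\infty$. Let $s$ act by this permutation on the second coordinate of each $H_i$, and trivially on $Z_0\cup Z_1$. We now define $x_1,\ldots,x_4$ and $\Gamma_1$. The same procedure, with the same $s$, defines $x_5,\ldots,x_8$ and $\Gamma_2$.

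For $1\leq j\leq4$, both $s$ and $sd_j$ preserve $D\cup H_j$, both have $\ka$ cycles of every length on this set, and they agree outside it. So there exists $t_j$ with
\[
\Supp(t_j)\sub D\cup H_j \qquad\text{and}\qquad s^{t_j}=sd_j.
\]
Next, apply Theorem \ref{thm:conj}(i) to the action of $f_1$ on each of $Z_0$, $Z_1$ and $T$. This gives permutations $c_1,\ldots,c_4$ that preserve all six parts of $X$, that act on each $H_i$ through the first coordinate, and such that
\begin{itemize}
\item $c_1$ and $c_2$ are trivial on $H_1\cup H_2$, and $[c_1,c_2]$ agrees with $f_1$ elsewhere,
\item $c_3$ and $c_4$ are trivial outside $H_1\cup H_2$, and $[c_3,c_4]$ agrees with $f_1$ on $H_1\cup H_2$.
\end{itemize}
The $c_j$ commute with $s$, and $[c_1,c_2][c_3,c_4]=f_1$. Put $x_j=c_jt_j$. Then $s^{x_j}=sd_j$, as required.

We claim that $[x_1,x_2]$ and $[c_1,c_2]$ differ on at most $9\lambda$ points. Write $[x_1,x_2]$ as a product of eight factors $c_1^{\pm1},c_2^{\pm1},t_1^{\pm1},t_2^{\pm1}$, and follow a point through these factors. For all but at most $9\lambda$ starting points, none of the nine positions visited lies in $D$. These positions then all lie in the same one of the sets $H_1$, $H_2$ and $X\sm(H_1\cup H_2)$. In $H_j$, for $j=1,2$, only $t_j^{-1}$ and $t_j$ can move the point, so it returns to its start, as it does under $[c_1,c_2]$. In the third set, only the factors $c_1^{\pm1}$ and $c_2^{\pm1}$ can move it. This proves the claim.

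The same argument applies to $[x_3,x_4]$ and $[c_3,c_4]$. So the error
\[
e=\big([x_1,x_2][x_3,x_4]\big)^{-1}f_1
\]
satisfies $\supp(e)\leq18\lambda$. Also, $e$ is trivial on $Z_0$, since the $t_j$ are. If $\lambda$ is finite and $e$ is odd, then $\lambda\geq2$. In that case, we redefine $c_1$ and $c_2$ on $Z_0$ so that their commutator there is $f_1$ followed by a transposition of $Z_0$. They still commute with $s$, and the only effect on $e$ is to multiply it by this transposition.

In every case, we now have $\supp(e)\leq19\lambda\leq152\max_j\supp(d_j)$, and $e$ is even if $\lambda$ is finite. By \eqref{eq:Gamma}, we can take $\Gamma_1=e$, and this gives $v_1=f_1$.
\end{proof}

Lemmas \ref{lem:small} and \ref{lem:large}, together with Lemma \ref{lem:sub} and Theorem \ref{thm:known}(i), yield our last theorem.

\begin{thm}\label{thm:S2}
There is a system of eleven group words in two letters that, for infinite $X$, is universal for $\Sy_X$ if and only if $|X|>2^{\aleph_0}$. \qed
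\end{thm}

Appending infinitely many new letters to $\mathcal V$ as further words, before reducing the alphabet, gives an infinite sequence with the same property. So the hypothesis $|X|>2^{\aleph_0}$ in the theorem of Hyde, Jonu\v sas, Mitchell and P\'eresse cannot be weakened. Since the Continuum Hypothesis says that $\aleph_2>2^{\aleph_0}$, we also obtain the following.

\begin{cor}
The Continuum Hypothesis holds if and only if the finite system $\mathcal V$ is universal for the symmetric group on a set of size $\aleph_2$. \qed
\end{cor}

\begin{rem}\label{rem:open}
Three questions are not settled here.
\begin{itemize}
\item Theorem \ref{thm:main} uses infinitely many words. Can the universality for $\T_X$ of a finite system, or of a single word, depend on the infinite cardinal $|X|$?
\item Is every universal sequence for $\T_\N$ universal for $\T_X$ for all infinite $X$? The argument of Remark \ref{rem:up} does not apply, because a transformation can have uncountable kernel classes.
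\item If the Continuum Hypothesis fails, do all the symmetric groups $\Sy_X$ with $\aleph_1\leq|X|\leq2^{\aleph_0}$ have the same universal sequences?
\end{itemize}
\end{rem}

\end{document}
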